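\documentclass[12pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\allowdisplaybreaks[1]
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Enn}{E^{\mathrm{nn}}_e}

\title{\textbf{A lower bound on the color-Coulomb potential \\
of Yang-Mills theory without truncation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive an inequality between the color-Coulomb potential and the equal-time
gluon propagator $1/2\omega(p)$ of SU($N$) Yang-Mills theory in the Coulomb
gauge: up to constants, the potential averaged over distances of order $r$ is
at least $\omega(1/r)$. The inequality is proved for the exact vacuum of the
lattice Hamiltonian, with the Faddeev-Popov measure restricted to the first
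Gribov region, for every coupling and uniformly in the volume. It holds for
typical field configurations as well as for the mean. In particular, if the
gluon propagator has Gribov's form, the potential rises at least linearly.
\end{abstract}

\newpage
\section{Introduction}

Functional methods have come close to producing a linearly rising
color-Coulomb potential, i.e., an infrared (IR) behavior
$V_c(p) \propto p^{-\delta}$ with $\delta = 4$. Weber, Leder, Pawlowski and
Reinhardt \cite{WLPR11} obtained $\delta = 3.85$ by numerically integrating
truncated renormalization group equations. Their estimate of the truncation
error, $3.85 \le \delta \le 4.25$ \cite{LRWP11}, leaves open whether a linear
rise is reached. In this paper we treat the functional integral without
truncating it, and prove an inequality which in terms of exponents reads
\begin{equation}
\delta \ge 3 + \alpha \qquad \text{if} \quad \omega(p) \propto p^{-\alpha}
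\,, \quad 0 < \alpha \le 2 \,. \label{exponents}
\end{equation}
Gribov's propagator \cite{Gri78}, which fits the lattice data \cite{BQR09},
has $\alpha = 1$ and therefore enforces $\delta \ge 4$. The value of $\alpha$
is an input that we do not derive. Nothing is assumed about the vertices, the
ghost propagator or the vacuum functional.

Let us first fix the setup. We work in the Hamiltonian framework on a periodic
lattice with $L^3$ sites ($L \ge 3$) and unit spacing. The Lie algebra carries
the scalar product $-2 \tr XY$, with the antihermitian Gell-Mann matrices $t^a$
as an orthonormal basis. We put $n = N^2 - 1$ and $C_F = n/2N$, and note that
$\sum_a |[t^a, X]|^2 = N |X|^2$. The letters $C$ and $c$ denote positive
constants that depend \emph{only on $N$} and may change from line to line. The
vacuum $\psi$ is the ground state of the Kogut-Susskind Hamiltonian \cite{KS75}
\begin{equation}
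H = -\frac{g^2}{2} \, \Delta + V_B \,, \qquad
V_B = \frac{2}{g^2} \sum_P \left( N - \mathrm{Re} \tr U_P \right) ,
\end{equation}
where $\Delta$ is the Laplacian in all link variables $U_l$ and $P$ runs over
the plaquettes. This ground state is unique, smooth, positive and gauge
invariant.

We use the logarithmic definition of the gauge field (see, e.g.,
\cite{IMM10}),
\begin{equation}
U_l = e^{X_l} \,, \qquad X_l = g A_l \,, \qquad \| \ad X_l \| < 2\pi \,.
\label{chart}
\end{equation}
This chart covers SU($N$) once, up to a null set, and the Haar measure has a
smooth positive density $j(X_l)$ in it. For a site function $\phi$ and a link
$l = (x,y)$ we write $(\nabla \phi)_l = \phi_y - \phi_x$ and
$\bar{\phi}_l = (\phi_x + \phi_y)/2$. The Coulomb gauge condition is
$\nabla^T A = 0$. Its variation under a gauge transformation gives the
Faddeev-Popov (FP) operator
\begin{equation}
M \phi = \nabla^T \left( \Phi(X) \nabla \phi + [X, \bar{\phi}] \right) ,
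\qquad \Phi(X) = \frac{\ad X}{2} \coth \frac{\ad X}{2} \,. \label{FP}
\end{equation}
For transverse $A$, the operator $M$ annihilates constants, and it is symmetric
because $\nabla [\phi, \chi] = [\nabla \phi, \bar{\chi}] +
[\bar{\phi}, \nabla \chi]$. We restrict $M$ and $M_0 = \nabla^T \nabla$ to
functions with zero mean. The first Gribov region $\Omega$ consists of the
transverse fields \eqref{chart} with $M > 0$. As in the Gribov-Zwanziger
scenario adopted in \cite{WLPR11}, expectation values are taken over this
region:
\begin{equation}
\langle O \rangle = \frac{1}{Z} \int_\Omega dA \, J \, e^{-S} \, O \,, \qquad
J = \det M \,, \qquad e^{-S} = \psi^2 \prod_l j(X_l) \,. \label{measure}
\end{equation}

The region $\Omega$ stays away from the edge of the chart. Indeed, $\Phi(X)$ is
symmetric with eigenvalues $(\vartheta/2) \cot (\vartheta/2) \le 1$, where
$i\vartheta$ are those of $\ad X$. Testing $M > 0$ on a function supported at
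one site $x$ gives $\sum_{l \ni x} \Phi(X_l) > 0$, hence $\Phi(X_l) > -5$ on
every link. Thus $X_l$ lies in a compact subset of the chart that depends only
on $N$. On this set the first two derivatives of $\Phi$ and of $\ln j$ are
bounded by $C$. It also follows that $J$ is smooth up to the boundary of
$\Omega$ and vanishes there.

The Coulomb kernel \cite{CL80} is $F = M^{-1} M_0 M^{-1}$. In a given field
$A$, a static quark-antiquark pair in a color singlet has the Coulomb energy
\begin{equation}
E(x,y) = \frac{g^2 C_F}{2n} \sum_a \big( (\delta_x - \delta_y) t^a ,\,
F \, (\delta_x - \delta_y) t^a \big) \,, \label{pair}
\end{equation}
self-energies included. Its mean is the color-Coulomb potential in position
space, $g^2 C_F L^{-3} \sum_{p \ne 0} [1 - \cos p \cdot (x-y)] V_c(p)$.

We will compare gluons and static charges on the same length scale by means of
a wave packet. Let $e_l$ be a real link field with $\nabla^T e = 0$ and
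$\sum_l e_l^2 = 1$. Then $\rho_x = \frac12 \sum_{l \ni x} e_l^2$ is a
probability distribution on the sites, and we define
\begin{equation}
\frac{1}{2\omega_e} = \frac1n \sum_a \left\langle (e, A^a)^2 \right\rangle ,
\qquad E_e = \sum_{x,y} \rho_x \rho_y \, E(x,y) \,, \qquad
\Enn = \sum_{l = (x,y)} e_l^2 \, E(x,y) \,. \label{smeared}
\end{equation}
The first quantity is the gluon propagator in the mode $e$. The second is the
energy of two charges spread over the packet. The third involves only nearest
neighbors and will absorb the lattice artifacts. Note that $E_e$ and $\Enn$
still depend on $A$.

\section{Gluon propagator: vacuum functional and uncertainty relation}

In the Dyson-Schwinger (DS) approach, $\omega(p)$ receives one contribution
from the vacuum functional and one from the ghost loop, and the latter
dominates in the IR \cite{Zwa04,FR04}. With a bare ghost-gluon vertex and a
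ghost dressing function $d(p) \propto p^{-\beta}$, one finds the sum rule
$\alpha = 2\beta - 1$ and the solutions $\beta = 0.80$ and $\beta = 1$
\cite{SLR06,ERS07}. The flow equations give $\beta = 0.64$ \cite{LPR10}. We now
establish an exact substitute for the gluon equation. Throughout, $\partial_a$
is the derivative in the direction $A_l \to A_l + t \, e_l t^a$, which
preserves transversality.

We begin by showing that the contribution of the vacuum functional is bounded
above, using the maximum principle as in the semiconcavity estimates for
Hamilton-Jacobi equations \cite{Lio82}. For $\psi = e^{-W}$ the Schr\"odinger
equation becomes
\begin{equation}
\frac{g^2}{2} \left( \Delta W - |\grad W|^2 \right) + V_B = E_0 \,.
\label{riccati}
\end{equation}
For fixed Lie algebra elements $\xi = (\xi_l)$, let $\cL_\xi$ be the derivative
along $U_l \to U_l \, e^{t \xi_l}$. This flow is an isometry, so applying
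$\cL_\xi$ twice to \eqref{riccati} gives
\begin{equation}
\frac{g^2}{2} \left( \Delta \cL_\xi^2 W - 2 \grad W \cdot \grad \cL_\xi^2 W
\right) = g^2 \, |\grad \cL_\xi W|^2 - \cL_\xi^2 V_B \,. \label{twice}
\end{equation}
We have $|\cL_\xi^2 \tr U_P| \le \frac12 ( \sum_{l \in P} |\xi_l| )^2 \le
2 \sum_{l \in P} |\xi_l|^2$. Each link belongs to four plaquettes, hence
$\cL_\xi^2 V_B \le 16 |\xi|^2/g^2$. At the point where $\cL_\xi^2 W$ is
maximal, the left-hand side of \eqref{twice} is nonpositive, so that
$|\grad \cL_\xi W| \le 4 |\xi|/g^2$ there. Since
$\cL_\xi^2 W \le |\xi| \, |\grad \cL_\xi W|$, we conclude that
\begin{equation}
\cL_\xi^2 W \le 4 |\xi|^2 / g^2 \qquad \text{for all configurations} \,.
\label{semiconcave}
\end{equation}
If $\xi$ equals $t^a$ on one link and vanishes elsewhere, $W$ is periodic along
the flow, with a period $T \le C$. Its first derivative then has a zero in
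every period, and is bounded in modulus by $4T/g^2$ because of
\eqref{semiconcave}. By linearity,
$|\cL_\xi W| \le C g^{-2} \sum_l |\xi_l|$ for every $\xi$.

To pass to the coordinates $A$, put
\begin{equation}
\xi_l = U_l^{-1} \partial_a U_l =
\frac{1 - e^{-\ad X_l}}{\ad X_l} \, g \, e_l t^a \,, \qquad
\xi'_l = \partial_a \xi_l \,.
\end{equation}
Then $|\xi_l| \le g |e_l|$ and $|\xi'_l| \le C g^2 e_l^2$. The chain rule gives
$\partial_a^2 W = \cL_\xi^2 W + \cL_{\xi'} W \le C$, with $\xi$ and $\xi'$
frozen at the point considered. Adding the Haar density, we obtain
\begin{equation}
\partial_a^2 S \le C (1 + g^2) \qquad \text{on } \Omega \,, \label{Sbound}
\end{equation}
whatever the volume and the size of the packet.

Next we relate the propagator to the second derivatives of the density
$\mu = J e^{-S}$. Let $u[A]$ be a Lipschitz function with compact support in
$\Omega$, and $\tau_a = \partial_a u + u \, \partial_a \ln \mu$. Integration by
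parts yields
\begin{equation}
\left\langle (e, A^a) \, \tau_a \right\rangle = -\langle u \rangle \,, \qquad
\left\langle \tau_a^2 \right\rangle =
\left\langle (\partial_a u)^2 - u^2 \, \partial_a^2 \ln \mu \right\rangle
\end{equation}
for each $a$. Let $h[A] \ge 0$ be any function with
$h \ge -\frac1n \sum_a \partial_a^2 \ln \mu$. The Schwarz inequality then gives
the uncertainty relation
\begin{equation}
2 \omega_e \, \langle u \rangle^2 \le
\Big\langle \frac1n \sum_a (\partial_a u)^2 + h \, u^2 \Big\rangle \,.
\label{uncertainty}
\end{equation}
For $u = 1$ this has the form of the Cram\'er-Rao inequality. Weighted versions
are known in statistics \cite{BMZ87}.

The relation \eqref{uncertainty} extends to all bounded $u$ that are smooth
inside $\Omega$, i.e., the horizon contributes no boundary term. To see this,
take $0 < \nu < 1$ and the cutoff $\zeta = \ln (J/\nu^2) / |\ln \nu|$ for
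$\nu^2 \le J \le \nu$, continued by $0$ below and by $1$ above this range. It
has compact support in $\Omega$, and at fixed $L$
\begin{equation}
\int_\Omega dA \, J (\partial_a \zeta)^2 =
\frac{1}{|\ln \nu|} \int_\Omega dA \, \partial_a J \, \partial_a \zeta =
-\frac{1}{|\ln \nu|} \int_\Omega dA \, \zeta \, \partial_a^2 J \to 0
\end{equation}
for $\nu \to 0$. Since $e^{-S}$ is bounded, we may apply \eqref{uncertainty} to
$\zeta u$ and remove the cutoff.

\section{Color-Coulomb potential and ghost loop}

The potential is usually written as $V_c = d^2 f/p^2$ with a Coulomb form
factor $f(p) \propto p^{-\gamma}$, so that $\delta = 2 + 2\beta + \gamma$. The
linear potential of \cite{ERS07} rests on an approximation that makes
$\gamma = 0$. Without it, the DS equations of that approach have no scaling
solution \cite{ERSS08}. A different set of DS equations supports a linear rise
\cite{CZ18}, again with bare vertices. Two lower bounds are available that do
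not depend on a truncation. Zwanziger's bound by the Wilson potential
\cite{Zwa03} gives a linear rise if quark confinement is assumed. The bound
$f \ge 1$ \cite{CZ16} gives $\delta \ge 2 + 2\beta$, which for the lattice
estimate $\beta = 0.55$ \cite{BQR12} is only $\delta \ge 3.1$.

We will avoid the ghost propagator altogether. The exact ghost loop and the
kernel $F$ both contain two inverse FP operators in the same field, and they
can be compared \emph{before} the average over the fields is taken. With the
notations
\begin{equation}
R = M_0^{1/2} M^{-1} M_0^{1/2} \,, \qquad
B_a = M_0^{-1/2} (\partial_a M) M_0^{-1/2} \,,
\end{equation}
we have $F = M_0^{-1/2} R^2 M_0^{-1/2}$ and
\begin{equation}
-\partial_a^2 \ln J = \Tr (B_a R B_a R) - \Tr (M^{-1} \partial_a^2 M) \,.
\label{loop}
\end{equation}
The first term, the ghost loop, is at most the squared Hilbert-Schmidt norm
\begin{equation}
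w_a = \| B_a R \|_2^2 =
\Tr \left[ F \, (\partial_a M) M_0^{-1} (\partial_a M) \right] . \label{wa}
\end{equation}

To estimate $w_a$ we introduce two nonnegative quadratic forms,
\begin{equation}
Q(\phi) = \frac12 \sum_{x,y} \rho_x \rho_y \, |\phi_x - \phi_y|^2 \,, \qquad
Q'(\phi) = \sum_l e_l^2 \, |(\nabla \phi)_l|^2 \,,
\end{equation}
and use the same letters for the associated operators. According to
\eqref{pair} and \eqref{smeared},
\begin{equation}
\Tr F Q = \frac{n}{g^2 C_F} \, E_e \,, \qquad
\Tr F Q' = \frac{2n}{g^2 C_F} \, \Enn \,. \label{traces}
\end{equation}
Let $\phi_\rho = \sum_x \rho_x \phi_x$. The parallelogram identity on each link
gives
\begin{equation}
\sum_l e_l^2 \, |\bar{\phi}_l - \phi_\rho|^2 + \frac14 \, Q'(\phi) =
\sum_x \rho_x |\phi_x - \phi_\rho|^2 = Q(\phi) \,. \label{parallelogram}
\end{equation}
In particular $Q' \le 4Q$, and therefore
\begin{equation}
\Enn \le 2 E_e \,. \label{nnbound}
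\end{equation}

Differentiating \eqref{FP}, we find
\begin{equation}
(\partial_a M) \phi = g \, \nabla^T \left( e \, [t^a, \bar{\phi} - \phi_\rho]
+ e \, \Phi_a(X) \nabla \phi \right) , \label{vertex}
\end{equation}
where $\Phi_a$ is the derivative of $\Phi$ in the direction $t^a$. The constant
$\phi_\rho$ could be inserted because $e$ is transverse. It is this step that
produces the energy of a neutral pair instead of that of a single charge. Now
$\nabla M_0^{-1} \nabla^T$ is an orthogonal projector and $\| \Phi_a \| \le C$.
For any $0 < \epsilon \le 1$, Eqs.\ \eqref{vertex} and \eqref{parallelogram}
therefore imply
\begin{equation}
\frac1n \sum_a \left| M_0^{-1/2} (\partial_a M) \phi \right|^2 \le
g^2 \left[ (1 + \epsilon) \frac{N}{n} \, Q(\phi) +
\frac{C}{\epsilon} \, Q'(\phi) \right] .
\end{equation}
Taking the trace with the positive operator $F$, we arrive at
\begin{equation}
w \equiv \frac1n \sum_a w_a \le
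(1 + \epsilon) \frac{N}{C_F} \, E_e + \frac{C}{\epsilon} \, \Enn \,.
\label{wbound}
\end{equation}

The second term in \eqref{loop} is a lattice tadpole. From \eqref{FP} we have
$-\partial_a^2 M \le C g^2 Q'$. Moreover, $2R \le R^2 + 1$ means
$2 M^{-1} \le F + M_0^{-1}$, and $\Tr M_0^{-1} Q' \le n$ by the projector
property. The tadpole is thus at most $C (g^2 + \Enn)$. Together with
\eqref{Sbound}, this shows that we may take
\begin{equation}
h = w + C \left( 1 + g^2 + \Enn \right) \label{hbound}
\end{equation}
in the uncertainty relation.

Setting $u = 1$ in \eqref{uncertainty} would already bound the mean of $E_e$.
By itself this would say little, because the mean is sensitive to rare
configurations. Let $\lambda$ be the lowest eigenvalue of $M$. Near a piece of
the horizon with a simple zero mode that takes different values at $x$ and $y$,
one has $J \sim \lambda$ and $E(x,y) \sim \lambda^{-2}$, and the mean diverges
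like $\int d\lambda/\lambda$ regardless of the distance. Related difficulties
with small eigenvalues are familiar from simulations \cite{BQR12,BQRV16}. We
therefore consider the power means
\begin{equation}
\| Y \|_s = \langle Y^s \rangle^{1/s} \,, \qquad
\| Y \|_0 = \exp \langle \ln Y \rangle \,, \qquad -1 \le s \le 1 \,.
\end{equation}
They increase with $s$, so that a lower bound for $s < 1$ is also a lower bound
on the mean.

For $s < 1$, the power means of $E_e$ are finite on every finite lattice.
Indeed, the concavity of $\vartheta \cot (\vartheta/2)$ gives
$M[tA] \ge t M[A] + (1-t) M_0$ for $0 \le t \le 1$. Hence $\Omega$ is
star-shaped, and $\lambda \ge \text{const} \cdot (1-t)$ along each ray from the
origin to the horizon. As $J E_e^s \le \text{const} \cdot \lambda^{1-2s}$ for
$s > 0$, the radial integral converges for $s < 1$.

\section{The linear rise}

It remains to choose the weight $u$ so that it suppresses the configurations
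with exceptionally large Coulomb energy. Fix $-1 \le s \le 1$ and
$0 < \epsilon \le 1$, and put
\begin{equation}
\kappa_s = 1 + (1-s)^2 \,, \qquad
Y = (1 + \epsilon) \, \kappa_s \frac{N}{C_F} \, E_e +
\frac{C}{\epsilon} \left( 1 + g^2 + \Enn \right) . \label{Y}
\end{equation}
By \eqref{wbound} and \eqref{hbound}, the constant $C$ can be chosen such that
\begin{equation}
(1-s)^2 \, w + h \le Y \,. \label{majorant}
\end{equation}

The variation of $Y$ is controlled by the same quantity $w_a$ as the ghost
loop. This is analogous to the self-concordance of $\ln \det$ used in convex
optimization \cite{NN94}. By \eqref{traces}, $Y$ is a positive constant plus
$\Tr (T R^2) = \| R \, T^{1/2} \|_2^2$, with an operator $T \ge 0$ that does
not depend on $A$. Since $\partial_a R = -R B_a R$,
\begin{equation}
|\partial_a Y| = 2 \left| \Tr \left( T^{1/2} R \, (B_a R) \, R \, T^{1/2}
\right) \right| \le 2 \, \| B_a R \|_2 \, \| R \, T^{1/2} \|_2^2 \le
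2 \, w_a^{1/2} \, Y \,.
\end{equation}
We take $u = Y^{-\eta}$ with $\eta = (1-s)/2$. This function is bounded, and
$(\partial_a u)^2 \le (1-s)^2 w_a u^2$. The uncertainty relation
\eqref{uncertainty} and \eqref{majorant} then give
\begin{equation}
2 \omega_e \, \langle Y^{-\eta} \rangle^2 \le \langle Y^{1 - 2\eta} \rangle
= \| Y \|_s^{\,s} \,.
\end{equation}
We may suppose $\| Y \|_s < \infty$. Because $-\eta \le s$, we have
$\langle Y^{-\eta} \rangle \ge \| Y \|_s^{-\eta}$, and with $s + 2\eta = 1$ we
obtain our main result:
\begin{equation}
\boxed{\; 2 \omega_e \le \Big\| (1 + \epsilon) \, \kappa_s \frac{N}{C_F} \, E_e
+ \frac{C}{\epsilon} \left( 1 + g^2 + \Enn \right) \Big\|_s \;}
\label{main}
\end{equation}
\emph{It holds in the ensemble \eqref{measure} for every coupling $g > 0$,
every lattice size, every normalized transverse packet $e$, and all
$-1 \le s \le 1$ and $0 < \epsilon \le 1$, with $C$ depending only on $N$.}

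For $s = -1$ and $\epsilon = 1$, Eqs.\ \eqref{main} and \eqref{nnbound} give
$\langle (1 + g^2 + E_e)^{-1} \rangle \le C/\omega_e$. By Markov's inequality,
for every $0 < \theta < 1$,
\begin{equation}
E_e \ge c \, \theta \, \omega_e - 1 - g^2 \qquad
\text{with probability at least } 1 - \theta \,. \label{typical}
\end{equation}
A large gluon energy thus forces a large Coulomb energy in most configurations.

So far, no IR behavior has been assumed. Let $1/2\omega(p)$ be the larger of
the two transverse eigenvalues of the gluon propagator, and
$\hat{p}^2 = \sum_i 4 \sin^2 (p_i/2)$. We now suppose that
\begin{equation}
\omega(p) \ge m^{1+\alpha} \, \hat{p}^{-\alpha} \qquad
\text{for all } p \ne 0 \,, \label{hypothesis}
\end{equation}
with $0 < \alpha \le 2$ and $m > 0$ independent of $L$. Gribov's formula
$\omega = (\hat{p}^2 + m^4/\hat{p}^2)^{1/2}$ satisfies this with $\alpha = 1$.
As a packet of size $\ell \le L/5$ we take
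\begin{equation}
e \propto \left( \nabla_2^- \chi, \, -\nabla_1^- \chi, \, 0 \right) , \qquad
\chi(x) = \chi_0 (x/\ell) \,,
\end{equation}
where $\nabla_i^-$ are backward differences and $\chi_0$ is a fixed smooth
profile supported in the unit ball. This field is transverse and has no
component at $p = 0$. Let $p_e$ be the root mean square of $\hat{p}$ in the
packet, and $r_e^2 = \sum_{x,y} \rho_x \rho_y |x-y|^2$ the mean square distance
of the charges. Jensen's inequality gives
\begin{equation}
\omega_e \ge m^{1+\alpha} \, p_e^{-\alpha} \,. \label{jensen}
\end{equation}
For $\ell \to \infty$ the sums turn into integrals, so that $r_e/\ell$ and
$p_e r_e$ tend to positive limits. For the profile $e^{-x^2/2}$, the weights in
position and momentum space are $(x_1^2 + x_2^2) e^{-x^2}$ and
$(p_1^2 + p_2^2) e^{-p^2}$. Both have second moment $5/2$, and hence
$p_e r_e \to 5/\sqrt{2} < 3.54$. The limit does not depend on the width of the
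Gaussian. We can therefore fix $\chi_0$ to be a narrow Gaussian with its tail
cut off, such that $p_e r_e < 3.57$ for all $\ell$ above some $\ell_0$.

Inserting \eqref{jensen} in \eqref{typical}, we find for
$\ell_0 \le \ell \le L/5$ that
\begin{equation}
E_e \ge c \, \theta \, m^{1+\alpha} \, r_e^{\,\alpha} - 1 - g^2 \qquad
\text{with probability at least } 1 - \theta \,. \label{rise}
\end{equation}
Taking $\theta = 1/2$ shows that the median and the mean of $E_e$ grow at least
like $r_e^{\,\alpha}$. \emph{For Gribov's propagator, the color-Coulomb
potential rises at least linearly, up to distances of the order of the lattice
size.}

The slope can be made explicit under one further condition. Let $\alpha = 1$
and $0 < s \le 1$. Suppose that the nearest-neighbor energy does not itself
grow linearly with the size of the packet, i.e., that
$\| \Enn \|_s / \ell \to 0$ along a sequence $\ell \to \infty$,
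$L \ge 5\ell$. We raise \eqref{main} to the power $s$, use
$(a+b)^s \le a^s + b^s$, and divide by $r_e^{\,s}$. Letting first
$\ell \to \infty$ and then $\epsilon \to 0$, we obtain for the Coulomb string
tension
\begin{equation}
\sigma_s \equiv \liminf_{\ell \to \infty} \frac{\| E_e \|_s}{r_e} \ge
\frac{0.56}{1 + (1-s)^2} \, \frac{C_F}{N} \, m^2 \,. \label{tension}
\end{equation}
The coupling and all lattice constants have dropped out of this relation. For
orientation, $N = 2$ and $m = 0.88$ GeV \cite{BQR09} make the right-hand side
about $(0.40 \text{ GeV})^2$ for $s$ close to one, if the renormalization of
the field is disregarded. We have not optimized the numerical factor.

Finally, we compare with the functional approaches. An exponent $\delta$
corresponds to a growth $r^{\delta - 3}$ in position space, so that
\eqref{rise} is the precise form of \eqref{exponents}. In terms of the form
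factors it reads
\begin{equation}
\alpha \le 2\beta + \gamma - 1 \,.
\end{equation}
In contrast to the sum rule $\alpha = 2\beta - 1$, this relation does not rely
on a bare ghost-gluon vertex. The lattice exponents $\alpha = 1$ and
$\beta = 0.55$ violate the sum rule \cite{BQR12}. They are compatible with the
inequality only if $\gamma \ge 0.9$, i.e., if the factorization hypothesis
$f = 1$ fails by almost a full power of momentum. The flow solution of
\cite{WLPR11} has $\alpha = 0.28$ and respects the resulting bound
$\delta \ge 3.28$. For $\alpha = 1$, however, the value $\delta = 3.85$ is
excluded, together with the entire sublinear part of the interval of
\cite{LRWP11}.

In summary, the exact vacuum functional cannot by itself make the gluon
propagator vanish in the IR. Only the ghost loop can do so, and the ghost loop
is bounded by the Coulomb energy in each configuration. This gives
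\eqref{main} without approximation, and reduces the question of an at least
linear color-Coulomb potential to the IR behavior of the gluon propagator.
Several points remain open. We have not proved \eqref{hypothesis}. The data of
\cite{BQR09} are evidence for it, but they were obtained with the linear
definition of the gauge field and one Gribov copy per orbit, whereas
\eqref{measure} counts all copies inside the horizon. Our argument does not
cover the fundamental modular region, on whose boundary $J$ need not vanish.
The lattice spacing has been kept fixed. Lastly, we have no upper bound on the
potential that is uniform in the volume, which would be needed to establish
that the rise is exactly linear.

\end{document}
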